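\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Kid}{Kid}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathcal Z}

\title{Nilpotent envelopes in stable skew braces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ferrara, Invitti, Trombetti and Wagner proved that annihilator, socle and right nilpotent skew sub-braces of a stable skew brace have definable envelopes of the same class. We derive all three cases, with their refinements for upper series and for finite Morley rank, from one elementary lemma. The idea is to allow the multiplicative group to be smaller than the additive group, after which one can argue by passing to quotients, as for groups. We also give a direct proof of their type-definable version for left nilpotency.
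\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020)}: 03C45, 16T25

\noindent\textit{Keywords}: skew brace; stable group; definable envelope; nilpotency

\section{Introduction}

Braces were introduced by Rump \cite{Rump}, and skew braces by Guarnieri and Vendramin \cite{GV}, as a means of constructing set-theoretic solutions of the Yang--Baxter equation. A skew brace carries two group laws, and accordingly admits several notions of nilpotency (see \cite{CSV}).

A classical theorem on stable groups places every nilpotent subgroup inside a definable one of the same class \cite[Theorem 3.17]{Poizat}. Ferrara, Invitti, Trombetti and Wagner \cite{FITW} found its analogues for stable skew braces. For annihilator, socle and right nilpotency they envelop the whole upper series of an arbitrary skew sub-brace in a chain of definable skew sub-braces. They deduce that in finite Morley rank the upper series of a connected skew sub-brace is eventually constant, and that for such a sub-brace local nilpotency implies nilpotency \cite[Theorems 5.4 and 5.10]{FITW}. For left nilpotency they obtain a type-definable envelope \cite[Theorem 5.16]{FITW}. We know of no other proof of these results. Our purpose is to give a simpler one, of the full statements.

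For groups, one can pass to a centraliser, divide by its centre, and repeat. For skew braces the first move already causes trouble: some centrality conditions define additive subgroups, others define multiplicative ones, and there is no reason for a skew brace to result. The construction in \cite{FITW} therefore stays inside the ambient brace. One induction, with three chains of subgroups, treats the annihilator. A second, with six chains, treats the other two cases. Each step is verified modulo the preceding term, using several lemmas on relative fixators.

We enlarge the class of structures instead. A \emph{brace pair} is like a skew brace, except that its multiplicative group need only be a subset of its additive group. Brace pairs survive both moves of the argument for groups. All that remains is a lemma about the \emph{first} term of the upper series. Its proof is the same for the three notions, and its only model-theoretic ingredient is the Baldwin--Saxl chain condition.

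Several ingredients come from earlier work. The idea of following an additive and a multiplicative subgroup side by side is in \cite{FITW}, as are the kernel ideal, the remark that $\ker\lambda$ is an additive subgroup, and the reduction to a finite subset in the locally nilpotent case. Our lemma begins with a double centraliser, as does the construction of Alt{\i}nel and Baginski for groups \cite{AB}. Skew braces are the same as bijective $1$-cocycles \cite[Proposition 1.11]{GV}, and brace pairs are simply the injective ones; relaxing to surjective cocycles leads to the skew bracoids of \cite{MT}. The familiar argument that connected groups centralise finite normal subgroups is applied to skew braces in \cite{FITW} and \cite[Section 2]{FITW2}. No result of these two papers is used in our proofs.

Section \ref{s:prelim} fixes notation and states the standard facts we need. Section \ref{s:pairs} introduces brace pairs and proves the lemma. In Section \ref{s:nilp} we deduce the main result, Theorem \ref{t:main}, and then treat left nilpotency, where our argument is a condensed form of the one in \cite{FITW}.

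\section{Preliminaries}\label{s:prelim}

\subsection{Skew braces}

A \emph{skew brace} is a set $B$ with two group laws $+$ and $\circ$, neither assumed commutative, such that $a\circ(b+c)=a\circ b-a+a\circ c$. Equivalently, $a\circ b=a+\lambda_a(b)$ for a homomorphism $\lambda:(B,\circ)\to\Aut(B,+)$. We write $a\ast b=\lambda_a(b)-b$. A \emph{sub-brace} is a subgroup for both laws. A \emph{left ideal} is a $\lambda$-invariant additive subgroup $I$. It is \emph{strong} if it is additively normal, and an \emph{ideal} if in addition $I\ast B\subseteq I$.

The \emph{kernel ideal} $\Kid(B)$ is the largest ideal contained in $\ker\lambda$. The \emph{socle} $\Soc(B)$ consists of the additively central elements of $\ker\lambda$, and the \emph{annihilator} $\Ann(B)$ of the multiplicatively central elements of $\Soc(B)$. Both are well known to be ideals, so $\Ann(B)\le\Soc(B)\le\Kid(B)$. If $a\in\Soc(B)$, then $a\circ x=x+a$ and $x\circ a=x+\lambda_x(a)$. Hence $a\in\Ann(B)$ iff $x\ast a=0$ for all $x\in B$.

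\emph{Throughout, $\Z$ denotes one of $\Kid$, $\Soc$ and $\Ann$.} Consider the equations
\[
\text{(i)}\ \ a\ast x=0,\qquad\qquad\text{(ii)}\ \ a+x=x+a,\qquad\qquad\text{(iii)}\ \ x\ast a=0.
\]
The \emph{$\Z$-equations} are (i) if $\Z=\Kid$, are (i) and (ii) if $\Z=\Soc$, and are all three if $\Z=\Ann$. In each case $\Z(B)$ is the largest ideal whose elements $a$ satisfy the $\Z$-equations for all $x\in B$.

Define $\Z_0(B)=\{0\}$ and $\Z_{n+1}(B)/\Z_n(B)=\Z(B/\Z_n(B))$. We call $B$ \emph{$\Z$-nilpotent of class $k$} if $k$ is minimal with $\Z_k(B)=B$, and \emph{locally $\Z$-nilpotent} if its finitely generated sub-braces are $\Z$-nilpotent. The $\Z$-equations pass to sub-braces and quotients, so the usual induction gives the following.

\begin{rem}\label{r:series}
If $\{0\}=I_0\le\dots\le I_k$ are ideals of $B$ with $I_{n+1}/I_n\le\Z(B/I_n)$ for $n<k$, then $I_n\le\Z_n(B)$ for $n\le k$. In particular, $\Z$-nilpotency of class at most $k$ is inherited by sub-braces and quotients.
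\end{rem}

For $\Z=\Ann$ and $\Z=\Soc$ we recover annihilator and socle nilpotency. For $\Z=\Kid$ we recover right nilpotency. Indeed, the terms $B^{(1)}=B$ and $B^{(n+1)}=\langle B^{(n)}\ast B\rangle_+$ are ideals \cite[Section 2]{CSV}, so $B^{(k+1)}=\{0\}$ iff $\Kid_k(B)=B$.

\subsection{Model theory}

\emph{Definable} means definable with parameters. Imaginary sorts are allowed, so quotients by definable subgroups are again definable; this does not affect stability. General references are \cite{Poizat} and \cite{Wagner}.

\begin{fact}[Baldwin--Saxl \cite{BS}]\label{f:bs}
In a group definable in a stable structure, the intersection of any family of uniformly definable subgroups equals the intersection of finitely many of them. In particular, it is definable.
\end{fact}

\begin{fact}[see \cite{Poizat}]\label{f:std}
Let $G$ be a group definable in a stable structure.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
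\item If $G$ has finite Morley rank and $K\le L$ are definable subgroups of equal rank, then $|L:K|$ is finite.
\item In a sufficiently saturated model, every type-definable subgroup of $G$ is an intersection of definable subgroups.
\item If the structure is $\omega$-stable, every intersection of definable subgroups of $G$ is definable.
\end{enumerate}
\end{fact}

Parts (2) and (3) are needed only for left nilpotency. A sub-brace $C$ of a stable skew brace $B$, definable or not, is \emph{connected} if $C$ is contained in every definable subgroup of $(B,+)$ or of $(B,\circ)$ which meets it in a subgroup of finite index. This is the condition $C=C^0$ of \cite{FITW}.

\section{Brace pairs}\label{s:pairs}

\subsection{Ideals and quotients}

A \emph{brace pair}, or just \emph{pair}, $P=(H,M)$ consists of a group $(H,+)$, a subset $M\subseteq H$ with a group law $\circ$, and a homomorphism $\lambda:(M,\circ)\to\Aut(H,+)$ such that
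\[
g\circ x=g+\lambda_g(x)
\]
for all $g,x\in M$. The identity of $M$ is then $0$. We use the same formula to define $g\circ x$ for every $x\in H$. This is an action of $M$ on the set $H$, and
\begin{equation}\label{e:inv}
g^{-1}\circ x=\lambda_g^{-1}(-g+x).
\end{equation}
As before, $g\ast x=\lambda_g(x)-x$. The pairs with $M=H$ are exactly the skew braces. For an example with $M\ne H$, take a field $H$, with $M=H\setminus\{-1\}$ and $\lambda_g(x)=(1+g)x$.

A \emph{subpair} $(H',M')$ consists of subgroups $H'\le H$ and $M'\le M$ which form a pair under the restricted operations. It \emph{contains} a set $C$ if $C\subseteq M'$. A \emph{sub-brace} of $P$ is a set $C$ such that $(C,C)$ is a subpair. An \emph{ideal} of $P$ is a normal subgroup $A$ of $H$ such that
\[
A\subseteq M,\qquad\lambda_g(A)=A\ \text{ for all }g\in M,\qquad A\ast H\subseteq A.
\]
It is \emph{$\Z$-central} if the $\Z$-equations hold for all $a\in A$, with $x$ ranging over $H$ in (i) and (ii), and over $M$ in (iii).

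\begin{lem}\label{l:quot}
An ideal $A$ of a pair $P=(H,M)$ is a sub-brace and is normal in $M$, and $P/A=(H/A,M/A)$ is a pair.
\end{lem}

\begin{proof}
For $g\in M$ we have $g\circ A=g+\lambda_g(A)=g+A$. Taking $g\in A$ shows that $A$ is a subgroup of $M$. It is normal, since $a\circ g=a+(a\ast g)+g\in A+g=g\circ A$ for $a\in A$. The cosets of $A$ in $M$ are cosets of $A$ in $H$, so $M/A\subseteq H/A$. Finally $\lambda$ induces an action of $M$ on $H/A$ in which $A$ acts trivially, and the defining identity passes to the quotient.
\end{proof}

Clearly the preimage of a subpair of $P/A$ is a subpair of $P$, and ideals of the former pull back to ideals of the latter. If $C$ is a sub-brace of $P$, then $C\cap A$ is an ideal of $C$, and $C/(C\cap A)$ is a sub-brace of $P/A$. If moreover $A$ is $\Z$-central, then $C\cap A\le\Z(C)$.

\subsection{Central ideals in stable pairs}

The group $G(P)=H\rtimes_\lambda M$ acts on $H$ by the automorphisms
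\[
(u,g)\cdot x=u+\lambda_g(x)-u.
\]
A sub-brace $C$ gives a subgroup $G(C)=C\rtimes_\lambda C$ of $G(P)$, which maps $C$ onto itself.

\begin{lem}\label{l:key}
Let $P=(H,M)$ be a pair definable in a stable structure, and let $C$ be any sub-brace of $P$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item There are a definable subpair $P'$ containing $C$ and a definable $\Z$-central ideal $A$ of $P'$ such that $A\cap C=\Z(C)$.
\item There is a finite set $X\subseteq C$ such that $\Z(C_0)\le\Z(C)$ for every sub-brace $C_0$ with $X\subseteq C_0\subseteq C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be the pointwise stabiliser of $C$ in $G(P)$, and put
\[
\begin{aligned}
E&=\{x\in H:\sigma\cdot x=x\text{ for all }\sigma\in\Sigma\},\\
T&=\{a\in M\cap E:\text{the $\Z$-equations hold for $a$ and all }x\in C\}.
\end{aligned}
\]
For fixed $x\in C$, equation (i) defines a subgroup of $M$, while (ii) and (iii) define subgroups of $H$. So $\Sigma$, $E$ and $T$ are definable by Fact \ref{f:bs}. The subgroup $E$ contains $C$, and it is $G(C)$-invariant because $G(C)$ normalises $\Sigma$. If $a\in T$, then $(0,a)\in\Sigma$, and also $(a,0)\in\Sigma$ when (ii) is required. Therefore:
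\begin{equation}\label{e:ext}
\text{every $a\in T$ satisfies (i), and (ii) if required, for all $x\in E$.}
\end{equation}

For $a,b\in T$, formulas \eqref{e:inv} and \eqref{e:ext} give $-a+b=a^{-1}\circ b$. The right side lies in $M$ and satisfies (i) for $x\in C$. The left side lies in $E$, and satisfies (ii) and (iii) for $x\in C$ whenever $a$ and $b$ do. So $T$ is a subgroup of $H$, and
\[
A=\bigcap_{\gamma\in G(C)}\gamma\cdot T
\]
is a $G(C)$-invariant subgroup of $T$, definable by Fact \ref{f:bs}. Now $A\cap C$ is the largest $G(C)$-invariant subgroup of $T\cap C$. By (i), these invariant subgroups are exactly the ideals of $C$ contained in $T$. Hence $A\cap C=\Z(C)$.

Define
\[
H'=N_E(A)\qquad\text{and}\qquad M'=\{g\in M:g\circ H'=H'\text{ and }\lambda_g(A)=A\},
\]
where for $\Z=\Ann$ we ask that $\lambda_g$ fix $A$ pointwise. These are definable subgroups of $H$ and $M$. The condition $g\circ H'=H'$ says precisely that $g\in H'$ and $\lambda_g(H')=H'$, so $P'=(H',M')$ is a subpair. Both $C$ and $A$ lie in $H'$. We have $C\subseteq M'$ because $A$ and $H'$ are $G(C)$-invariant (and by (iii) if $\Z=\Ann$). We have $A\subseteq M'$ because $\lambda_a$ is the identity on $E$ for $a\in A$. By \eqref{e:ext} and the definition of $P'$, the subgroup $A$ is a $\Z$-central ideal of $P'$. This proves (1).

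By Fact \ref{f:bs}, the intersections defining $\Sigma$, $T$ and $A$ reduce to finite ones, which involve only a finite set $X$ of elements of $C$. If $X\subseteq C_0\subseteq C$, the construction applied to $C_0$ thus yields the same $\Sigma$, $E$, $T$ and $A$. Hence $\Z(C_0)=A\cap C_0\le A\cap C=\Z(C)$, which is (2).
\end{proof}

\section{Nilpotency}\label{s:nilp}

\subsection{Annihilator, socle and right nilpotency}

The case $\Z=\Ann$ of the next theorem is \cite[Theorem 5.4]{FITW}. The cases $\Z=\Kid$ and $\Z=\Soc$ together make up \cite[Theorem 5.10]{FITW}.

\begin{theo}\label{t:main}
Let $C$ be any sub-brace of a stable skew brace $B$, and let $\Z$ be $\Kid$, $\Soc$ or $\Ann$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item There are definable sub-braces $A_0\le A_1\le\cdots$ of $B$ such that
\[
\Z_n(C)=A_n\cap C\qquad\text{and}\qquad A_n\le\Z_n(A_k)\qquad\text{for all }n\le k<\omega.
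\]
In particular $A_k$ is $\Z$-nilpotent of class at most $k$. If $C$ is $\Z$-nilpotent of class $k$, then $A_k$ contains $C$ and has class exactly $k$.
\item If $B$ has finite Morley rank and $C$ is connected, then the series $(\Z_n(C):n<\omega)$ is eventually constant. If in addition $C$ is locally $\Z$-nilpotent, then $C$ is $\Z$-nilpotent.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Start with the pair $P_0=(B,B)$ and the ideal $A_0=\{0\}$. Suppose that $P_n$ is a definable subpair containing $C$, and that $A_n$ is a definable ideal of $P_n$ with $A_n\cap C=\Z_n(C)$. Apply Lemma \ref{l:key}(1) to the sub-brace $C/\Z_n(C)$ of $P_n/A_n$, and take preimages. We obtain a definable subpair $P_{n+1}$ of $P_n$ containing $C$, and a definable ideal $A_{n+1}\ge A_n$ of $P_{n+1}$, such that $A_{n+1}\cap C=\Z_{n+1}(C)$ and $A_{n+1}/A_n$ is $\Z$-central in $P_{n+1}/A_n$.

For $n<k$, the sub-brace $A_k$ lies in $P_{n+1}$. So $A_n$ and $A_{n+1}$ are ideals of $A_k$, and $A_{n+1}/A_n\le\Z(A_k/A_n)$. The assertions now follow from Remark \ref{r:series}.

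\smallskip
(2) Choose $n$ such that $A_n$ has maximal Morley rank, and let $m\ge n$. By Fact \ref{f:std}(1) the index $|A_m:A_n|$ is finite, so $I=\Z_m(C)/\Z_n(C)$ is a finite ideal of $D=C/\Z_n(C)$. Let $z\in I$. In the definable pair $P_n/A_n$, consider the additive centraliser of $z$, its multiplicative centraliser, and its stabiliser under $\lambda$. These are definable subgroups. Each meets $D$ in a subgroup of finite index, because the corresponding $D$-orbit of $z$ lies in $I$. By connectedness, applied to their preimages in $B$, all three contain $D$. Thus
\[
z\circ d=d\circ z=d+z=z+d\qquad\text{for all }d\in D,
\]
that is, $z\in\Ann(D)\le\Z(D)$. Hence $\Z_m(C)\le\Z_{n+1}(C)$ for every $m$.

It follows that $Q=C/\Z_{n+1}(C)$ satisfies $\Z(Q)=\{0\}$. As $Q$ is a sub-brace of $P_{n+1}/A_{n+1}$, Lemma \ref{l:key}(2) gives a finite $X\subseteq Q$ such that $\Z(Q_0)=\{0\}$ for every sub-brace $Q_0$ of $Q$ containing $X$. If $C$ is locally $\Z$-nilpotent, so is $Q$. For any $q\in Q$, the sub-brace $Q_0$ generated by $X$ and $q$ is then $\Z$-nilpotent with $\Z(Q_0)=\{0\}$, so it is zero. Therefore $Q=\{0\}$ and $C=\Z_{n+1}(C)$.
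\end{proof}

\subsection{Left nilpotency}

A skew brace $C$ is \emph{(strongly) left nilpotent of class $k$} if $k$ is the least length of a chain $\{0\}=I_0<\dots<I_k=C$ of (strong) left ideals with $C\ast I_{n+1}\subseteq I_n$ for $n<k$. We may always assume that $I_n$ is additively normal in $I_{n+1}$. In the strong case this is automatic. Otherwise use the series $C^1=C$, $C^{n+1}=\langle C\ast C^n\rangle_+$, and the identity $x+(a\ast y)-x=-(a\ast x)+a\ast(x+y)$.

We now replace the ambient stable skew brace by a sufficiently saturated and homogeneous elementary extension. For a sub-brace $C$ of the original one, the \emph{hulls} $\overline C^+$ and $\overline C^\circ$ are the intersections of all definable additive, respectively multiplicative, subgroups containing $C$. By Fact \ref{f:bs}, the intersection of those given by instances of a single formula is definable, and by invariance it is definable over $C$. So the hulls are type-definable over $C$. By Fact \ref{f:std}(2), each is the smallest type-definable subgroup of its kind containing $C$.

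The following is \cite[Theorem 5.16]{FITW}. The proof uses the ideas of \cite[Lemma 4.6 and Theorem 4.7]{FITW}, but does not pass through solubility.

\begin{theo}\label{t:left}
Let $C$ be a (strongly) left nilpotent sub-brace of class $k$ of a stable skew brace $B$. Then $\overline C^+$ and $\overline C^\circ$ are one and the same type-definable sub-brace $\overline C$, which is (strongly) left nilpotent of class $k$. This is witnessed by a chain $\{0\}=J_0<\dots<J_k=\overline C$ of type-definable (strong) left ideals of $\overline C$. If $B$ is $\omega$-stable, all the $J_n$ are definable.
\end{theo}

\begin{proof}
Take a chain $(I_n)$ for $C$ as above, and put $I_{k+1}=C$, $J_n=\overline{I_n}^+$ and $M=\overline C^\circ$. For $n\le k$, let $\mathcal N_n$ be the family of definable additive subgroups $N\ge I_n$ that are invariant under $I_{n+1}\rtimes C$ (under $G(C)$ in the strong case). This group preserves $I_n$, so by Fact \ref{f:bs} every definable additive supergroup of $I_n$ contains a member of $\mathcal N_n$. Thus $J_n=\bigcap\mathcal N_n$.

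Let $N\in\mathcal N_n$. Its $\lambda$-stabiliser is definable and contains $C$, hence $M$. Likewise its additive normaliser contains $J_{n+1}$ (and $J_k$ in the strong case). For $x\in I_{n+1}$, the $\lambda$-stabiliser of the coset $N+x$ contains $C$, hence $M$. So for $g\in M$ the definable additive subgroup $\{x\in N^+_B(N):\lambda_g(x)\in N+x\}$ contains $I_{n+1}$, hence $J_{n+1}$. Intersecting over $N$, we find that $J_n$ is $\lambda_M$-invariant and additively normal in $J_{n+1}$ (in $J_k$ in the strong case), and that
\[
M\ast J_{n+1}\subseteq J_n.
\]
If $N\in\mathcal N_k$, the definable multiplicative subgroup $\{g:g\circ N=N\}$ lies between $C$ and $N$. Hence $M\subseteq J_k$.

Conversely, we show by induction that $J_n\subseteq M$, the case $n=0$ being clear. If this holds for some $n<k$, then $g+J_n=g\circ J_n\subseteq M$ for all $g\in M$. For $g,h\in M\cap J_{n+1}$, formula \eqref{e:inv} gives $g^{-1}\circ h=\lambda_g^{-1}(-g+h)\in(-g+h)+J_n$, so
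\[
-g+h\in(g^{-1}\circ h)+J_n\subseteq M.
\]
Thus $M\cap J_{n+1}$ is a type-definable additive subgroup containing $I_{n+1}$, and must equal $J_{n+1}$.

Therefore $M=J_k$ is a sub-brace, and $(J_n)$ is a chain of the required kind. A shorter chain for $M$ would cut down to a shorter chain for $C$, so the inclusions are strict and the class is $k$. The last assertion is Fact \ref{f:std}(3).
\end{proof}

\end{document}
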